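\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Kb}{\overline{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sf}{\Sigma^{\rm fin}}
\newcommand{\Si}{\Sigma^{\infty}}

\begin{document}

\title[Ritt's second theorem]{On Ritt's second theorem in positive characteristic and polynomials that decompose over extension fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

Ritt's second theorem describes the polynomial identities $g_1\circ h_1=g_2\circ h_2$ in which the two degrees change places. In characteristic $p$ it was proved by Zannier for coprime degrees. When $p$ divides both degrees there are further identities, which have been classified when both degrees equal $p$. We classify them for all degrees. Exactly two further families occur, one associated with generalised Paley graphs and the other with Hamming graphs. As an application we settle the case of $p$-power degree, left open by Guralnick and Zieve, in the classification of indecomposable polynomials that decompose over a larger field.

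Let $K$ be a field of characteristic $p>0$. A polynomial of degree at least $2$ is \emph{indecomposable} over $K$ if it is not a composition of polynomials in $K[X]$ of smaller degree. It is \emph{separable} if its derivative is nonzero. Polynomials $L=\sum\alpha_iX^{p^i}$ are called \emph{additive}, and $S$ is \emph{subadditive} if $S(X^e)=L(X)^e$ for some additive $L$ and some $e\geq1$. For a power $q$ of $p$ and a divisor $e$ of $q-1$, the choice $L=X^q-X$ gives
\[
S_{q,e}(X)=X\bigl(X^{(q-1)/e}-1\bigr)^e .
\]
The Dickson polynomial $D_n$ is defined by $D_n(X+X^{-1})=X^n+X^{-n}$.

\begin{deff}\textbf{(Ritt pair)}\ Let $K$ be algebraically closed. Polynomials $g_1,g_2\in K[X]$ of degree at least $2$ form a \emph{Ritt pair} if $g_1(X)-g_2(Y)$ is irreducible and $g_1\circ h_1=g_2\circ h_2$ for some nonconstant $h_1,h_2\in K[X]$. For linear polynomials $\lambda,\lambda_1,\lambda_2$, we regard $(g_1,g_2)$ as \emph{equivalent} to $(\lambda\circ g_1\circ\lambda_1,\lambda\circ g_2\circ\lambda_2)$ and to $(g_2,g_1)$.
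\end{deff}

By L\"uroth's theorem we may take $K(h_1,h_2)=K(X)$. Irreducibility then says precisely that $\deg h_2=\deg g_1$ and $\deg h_1=\deg g_2$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be algebraically closed of characteristic $p>0$, and let $g_1,g_2\in K[X]$ be separable and indecomposable. Then $(g_1,g_2)$ is a Ritt pair if and only if it is equivalent to one of the following.
\begin{enumerate}
\item $(X^\ell,\,X^rJ(X)^\ell)$, where $\ell\neq p$ is a prime not dividing $r$, and $J\in K[X]$.
\item $(D_m,D_n)$, where $m,n,p$ are distinct primes.
\item $(S_{q,e},\,g)$, where $p\nmid e$, $q>1$ is the least power of $p$ congruent to $1$ modulo $e$, and
\[
g(X^e)=\bigl(A(X)^q-A(X)+X^{p^i}\bigr)^e .
\]
Here $1\leq p^i<q$, and all exponents in $A\in K[X]$ are congruent to $p^i$ modulo $e$.
\item $(X^a(X-1)^b,\ cX^a(X-1)^b)$, where $a,b\geq2$ are coprime, $a+b$ is a power of $p$, and $c\in K\setminus\{0,1\}$.
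\end{enumerate}
\end{thm}

Earlier work and the origin of the method are discussed in Subsection~\ref{sub:comm}.

\subsection{Decomposition over extension fields}
Suppose that $f\in K[X]$ is indecomposable over $K$ but decomposes over $\Kb$. Fried and MacRae \cite{FM} showed that $p$ divides $\deg f$. Building on \cite{GS}, Guralnick and Zieve \cite[Theorem 1.1]{GZ} proved that $\deg f$ is a power of $p$ unless $(p,\deg f)$ is $(7,21)$ or $(11,55)$, and they found all the polynomials in these two cases. For $p$-power degree they stated the expectation that the only examples are the additive and subadditive polynomials and a family found by Beals and Zieve.

Let $a,b\geq2$ be coprime, with $q=a+b$ a power of $p$. Let $N=(X-r_1)(X-r_2)$ with $r_1,r_2$ distinct and nonzero. Define
\begin{equation}\label{eq:F}
\begin{gathered}
U=\frac{r_2(X-r_1)^a-r_1(X-r_2)^a}{r_2-r_1},\qquad
V=\frac{r_2(X-r_2)^b-r_1(X-r_1)^b}{r_2-r_1},\\
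F_{N,a,b}=N^{ab}U^aV^b .
\end{gathered}
\end{equation}
Then $F_{N,a,b}$ is monic of degree $q^2$, and it lies in $K[X]$ if $N$ does.

\begin{thm}\label{thm:ext}
Let $K$ be any field of characteristic $p>0$, and let $f\in K[X]$ have degree a power of $p$. Suppose that $f$ is indecomposable over $K$ and decomposable over $\Kb$. Then, up to composition on both sides with linear polynomials in $K[X]$, either
\begin{enumerate}
\item $f$ is additive or subadditive, or
\item $f=F_{N,a,b}$, where $N\in K[X]$ is a separable irreducible quadratic.
\end{enumerate}
Conversely, every polynomial in {\rm(2)} is indecomposable over $K$ and decomposable over $\Kb$.
\end{thm}

\subsection{Commentary on Theorems~\ref{thm:main} and \ref{thm:ext}}\label{sub:comm}
Families (1) and (2) of Theorem~\ref{thm:main} are those of Ritt \cite{Ritt}. Zannier \cite{Zan} proved that they account for all separable pairs of coprime degrees in any characteristic. Blankertz, von zur Gathen and Ziegler \cite{BGZ} treated the case $\deg g_1=\deg g_2=p$, and the identities behind family (4) appear in their paper. We make no claim to the identities themselves. What is new is that the list is complete. The family of Beals and Zieve is known to us only through its mention in \cite{GZ}; by Theorem~\ref{thm:ext}, those of its members that are not subadditive lie in part (2).

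The approach has a parallel in the work of Lim and Praeger \cite{LP} on generalised Paley graphs. They study primitive groups containing $T\rtimes W$, where $T$ is a translation group and $W$ is cyclic. Apart from the alternating and symmetric groups, these are affine or act on a Cartesian product. Lim and Praeger pin down the second case as a Hamming graph by comparing orbits on tuples of weight one with orbits on tuples of larger weight. For a Ritt pair, the roots of $g_1(h_1(X))-t$ form a Cartesian product $\Delta_1\times\Delta_2$, and we compare the orbits of the ramification groups in weights one and two.

The answer has the same two forms as theirs. The monodromy group of $S_{q,e}$ is $T\rtimes W$, with $T=\F_q$ and $W\leq\F_q^*$ of order $e$. Its orbital digraphs are generalised Paley digraphs, and the minimality of $q$ in family (3) is the connectedness condition of \cite[Theorem 2.2]{LP}. The monodromy group of $F_{N,a,b}$ contains $A_q\times A_q$ and preserves the Hamming graph $H(q,2)$.

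\begin{rk}
(a) Comparing ramification indices at finite places goes back to Ritt. The additional difficulty here is wild ramification at infinity, which is handled by Proposition~\ref{prop:pos}. That proposition is modelled on the Hodge index theorem, and its quadratic form is an affine version of Katz's index of rigidity \cite{Katz}.

(b) Indecomposability is not a real restriction. If $(u\circ v,g_2)$ is a Ritt pair, then so is $(u,g_2)$, say with $u\circ h=g_2\circ h^*$ and $K(h,h^*)=K(X)$, and then $(v,h)$ is a Ritt pair too. So every Ritt pair is assembled from pairs of indecomposable polynomials.

(c) Up to linear changes, the only inseparable indecomposable polynomial is $X^p$. It forms a Ritt pair with every separable polynomial of degree at least $2$.

(d) Theorem~\ref{thm:main} does not depend on the classification of finite simple groups. Theorem~\ref{thm:ext} does, through \cite{Gur}.

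(e) The companion problem in \cite{GZ}, on exceptional polynomials, is the subject of the recent preprint \cite{Fan}. We do not use it.
\end{rk}

Identities in which the degrees do not change places are not covered by Theorem~\ref{thm:main}.

\begin{prob}
Determine the solutions of $g_1\circ h_1=g_2\circ h_2$ in characteristic $p$ for which $g_1,g_2$ are indecomposable and $g_1(X)-g_2(Y)$ is reducible.
\end{prob}

\begin{examp}
Take $K=\F_5$, $a=2$, $b=3$ and $N=X^2-2$. Then
\[
F_{N,2,3}=(X^2-2)^6(X^2+2)^2(X^3+X)^3
\]
is indecomposable over $\F_5$. Over $\F_{25}$ it has the right components $(X\pm\sqrt2)^3(X^2+2)$.
\end{examp}

Section~\ref{sec:prelim} sets up the orbit counts and shows that the listed pairs are Ritt pairs. The converse is proved in Sections~\ref{sec:ram}, \ref{sec:paley} and~\ref{sec:hamming}, and Theorem~\ref{thm:ext} is proved in Section~\ref{sec:ext}.

\section{Preliminaries and proof of sufficiency in Theorem~\ref{thm:main}}\label{sec:prelim}

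Until Section~\ref{sec:ext} the field $K$ is algebraically closed.

\subsection{Ramification groups and orbit counts.}
Let $(g_1,g_2)$ be a Ritt pair of separable polynomials of degrees $m$ and $n$. Choose $h_1,h_2$ with $K(h_1,h_2)=K(X)$. Put $f=g_1\circ h_1=g_2\circ h_2$ and $t=f(x)$, with $x$ transcendental. The extension $K(x)/K(t)$ is a compositum of separable extensions. Let $G$ be the group of its Galois closure, and let $\Delta_i$ be the set of roots of $g_i(X)-t$. As a $G$-set, the set of roots of $f(X)-t$ is $\Delta=\Delta_1\times\Delta_2$.

For each $v\in K\cup\{\infty\}$, fix a place of the Galois closure above $t=v$, with ramification groups $I_j(v)$ in the lower numbering. Write $I=I_0(\infty)$ and $P=I_1(\infty)$. Then $I$ is transitive on $\Delta$, $P$ is its normal Sylow $p$-subgroup, and $I/P$ is cyclic. For a function $\varphi(H)$ of subgroups $H\leq G$ with $\varphi(1)=0$, put
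\[
\Sf\varphi=\sum_{v\in K}\sum_{j\geq0}\frac{\varphi(I_j(v))}{|I_0(v):I_j(v)|},\qquad
\Si\varphi=\sum_{j\geq1}\frac{\varphi(I_j(\infty))}{|I:I_j(\infty)|},\qquad
\Sigma=\Sf+\Si .
\]
Note that $\Si$ omits $j=0$.

A finite $G$-set $\Lambda$ corresponds to a smooth affine curve, finite over the affine $t$-line, with one component for each orbit. Let $\chi(\Lambda)$ be the sum over the components of $2-2\gamma-\nu$, where $\gamma$ is the genus and $\nu\geq1$ is the number of places at infinity. A component contributes $1$ if it is $\Aone$, and at most $0$ otherwise. Write $o_H(\Lambda)$ for the number of $H$-orbits on $\Lambda$. The Riemann--Hurwitz formula and Hilbert's different formula \cite[Chapters IV, VI]{Serre} give
\begin{equation}\label{eq:RH}
\chi(\Lambda)=|\Lambda|-\Sigma\bigl(|\Lambda|-o_H(\Lambda)\bigr).
\end{equation}
If $\Lambda$ is the set of roots of $g(X)-t$ for a polynomial $g$, then $\chi(\Lambda)=1$ and
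\begin{equation}\label{eq:poly}
\Sf\bigl(|\Lambda|-o_H(\Lambda)\bigr)=\deg g',\qquad
\Si\bigl(|\Lambda|-o_H(\Lambda)\bigr)=\deg g-1-\deg g' .
\end{equation}
Apply this to $f$ and $g_2$. Since $\deg f'=m\deg g_2'+\deg h_2'$, we obtain
\begin{equation}\label{eq:h}
\begin{aligned}
\Sf\bigl(m\,o_H(\Delta_2)-o_H(\Delta)\bigr)&=\deg h_2',\\
\Si\bigl(m\,o_H(\Delta_2)-o_H(\Delta)\bigr)&=m-1-\deg h_2' .
\end{aligned}
\end{equation}
All terms in these sums are nonnegative.

\begin{lem}\label{lem:gcd}
We have $o_P(\Delta)=o_P(\Delta_1)o_P(\Delta_2)$, and $\gcd(m,n)$ is $1$ or a power of $p$.
\end{lem}

\begin{proof}
The number of $P$-orbits on a transitive $I$-set is the part of its size prime to $p$. This gives the first assertion, so the $P$-orbits on $\Delta$ are the products of those on $\Delta_1$ and $\Delta_2$. The cyclic group $I/P$ permutes these products transitively. Hence $o_P(\Delta_1)$ and $o_P(\Delta_2)$ are coprime.
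\end{proof}

\subsection{Multiplicities.}
The orbit lengths of $I_0(v)$ on $\Delta_i$ are the multiplicities of the roots of $g_i-v$. Let $e_1,\dots,e_r$ and $f_1,\dots,f_s$ be the multiplicities of the roots of $g_1$ and $g_2$. A product of orbits of lengths $e_i$ and $f_j$ splits into at most $\gcd(e_i,f_j)$ orbits. If $p$ divides $m=\deg h_2$ and $n=\deg h_1$, then \eqref{eq:h} and its analogue for $h_1$ give
\begin{equation}\label{eq:cost}
\begin{aligned}
c_1:=\sum_{i,j}\bigl(e_i-\gcd(e_i,f_j)\bigr)&\leq\deg h_2'\leq m-2,\\
c_2:=\sum_{i,j}\bigl(f_j-\gcd(e_i,f_j)\bigr)&\leq\deg h_1'\leq n-2 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:one}
If $\gcd(f_1,\dots,f_s)=1$ and $e\geq2$, then $\sum_j(e-\gcd(e,f_j))\geq e-1$. Equality holds if and only if $e$ divides all but one of the $f_j$, and the remaining one is then coprime to $e$.
\end{lem}

\begin{proof}
Some $f_j$ is not a multiple of $e$, and each such $f_j$ contributes at least $e/2$. If there is only one, it is coprime to $e$.
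\end{proof}

\subsection{Extracting roots.}
Let $p\nmid e$, and let $W$ be the group of $e$th roots of unity in $K$.

\begin{lem}\label{lem:root}
For $1\leq i\leq d$, let $M_i$ be a nonconstant polynomial whose exponents are all congruent to $s_i$ modulo $e$, where $\gcd(s_i,e)=1$. Define $u_i$ by $u_i(X^e)=M_i(X)^e$. Suppose that the affine curve $\C:M_1(z_1)=\dots=M_d(z_d)$ is smooth, and let $\zeta\in W$ act on it by $z_i\mapsto\zeta^{1/s_i}z_i$. Then $W$ acts freely away from the origin, and $\C/W$ is the normalisation of the curve $u_1(X_1)=\dots=u_d(X_d)$. Moreover $\C$ is connected if $\C/W$ is.
\end{lem}

\begin{proof}
We may assume that $e>1$. The map $(z_i)\mapsto(z_i^e)$ is finite. Take a point $(X_i)$ with $u_i(X_i)=t_0\neq0$ for all $i$. For each $e$th root $\tau$ of $t_0$ there is exactly one $z_i$ with $z_i^e=X_i$ and $M_i(z_i)=\tau$. So the fibre over $(X_i)$ is a single $W$-orbit, and the smooth curve $\C/W$ is the normalisation. If it is connected, then $W$ is transitive on the components of $\C$, and it fixes the component through the origin.
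\end{proof}

\subsection{The listed pairs are Ritt pairs.}\label{sub:suff}
This is classical for families (1) and (2). In family (3), the curve
\[
y^q-y=A(z)^q-A(z)+z^{p^i}
\]
is smooth, and it is parametrised by $z=w^q-w$, $y=A(z)+w^{p^i}$. By Lemma~\ref{lem:root} the squarefree polynomial $S_{q,e}(X)-g(Y)$ is irreducible, and $S_{q,e}(y^e)=g(z^e)$ is the required identity.

For family (4), use the notation of \eqref{eq:F}, and put $\xi=X-r_1$, $\eta=X-r_2$ and $\delta=(r_2-r_1)^{q-1}$. From $\xi^q-\eta^q=(r_2-r_1)^q$ we get
\[
\xi^bU-\eta^aV=r_2\delta,\qquad \eta^bU-\xi^aV=r_1\delta .
\]
Hence the polynomials $h_1=\xi^bU$ and $h_2=\eta^bU$, of degree $q$, satisfy
\begin{equation}\label{eq:two}
F_{N,a,b}=h_1^a(h_1-r_2\delta)^b=h_2^a(h_2-r_1\delta)^b .
\end{equation}
The field $K(h_1,h_2)$ contains $(\xi/\eta)^b$ and $(\xi/\eta)^a$, so it equals $K(X)$. Thus \eqref{eq:two} exhibits a Ritt pair. It is equivalent to the pair in (4) with $c=(r_1/r_2)^q$, and every $c\neq0,1$ arises.

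\section{Proof of Theorem~\ref{thm:main}: the possible ramification}\label{sec:ram}

Let $(g_1,g_2)$ be a Ritt pair of separable indecomposable polynomials. Zannier's theorem \cite{Zan} (see also \cite[Theorem 8]{Sch}) states that a separable Ritt pair of coprime degrees is equivalent to some $(X^\ell,X^rJ(X)^\ell)$ or $(D_m,D_n)$. For indecomposable polynomials this gives families (1) and (2). So, by Lemma~\ref{lem:gcd}, we assume from now on that $p$ divides both $m$ and $n$.

For every $v\in K$, the multiplicities of the roots of $g_i-v$ have greatest common divisor $1$. Otherwise indecomposability would make $g_i-v$ a power of a linear polynomial, and $g_i$ would be inseparable.

Let $\Delta_i^{(2)}$ be the set of ordered pairs of distinct elements of $\Delta_i$.

\begin{prop}\label{prop:pos}
At least one of $\chi(\Delta_1^{(2)})$ and $\chi(\Delta_2^{(2)})$ is positive.
\end{prop}

\begin{proof}
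Define a symmetric bilinear form on the real class functions of $G$ by
\[
B(\alpha,\beta)=\alpha(1)\beta(1)-\Sigma\bigl(\alpha(1)\beta(1)-\langle\alpha,\beta\rangle_H\bigr).
\]
By \eqref{eq:RH}, its value on the permutation characters of $\Lambda$ and $\Lambda'$ is $\chi(\Lambda\times\Lambda')$. Let $1+\rho_i$ be the permutation character of $\Delta_i$. Since $\chi$ takes the value $1$ on a point and on each of $\Delta_1,\Delta_2,\Delta$, we have
\[
B(1,1)=1,\qquad B(1,\rho_i)=B(\rho_1,\rho_2)=0,\qquad B(\rho_i,\rho_i)=\chi(\Delta_i^{(2)}).
\]
Put $\alpha=(n-1)\rho_1-(m-1)\rho_2$. Then $\alpha(1)=0$, so
\[
(n-1)^2\chi(\Delta_1^{(2)})+(m-1)^2\chi(\Delta_2^{(2)})=B(\alpha,\alpha)=\Sigma\langle\alpha,\alpha\rangle_H .
\]
The terms on the right are nonnegative, so it suffices to show that $\alpha|_P\neq0$. By Lemma~\ref{lem:gcd}, $\rho_1|_P$ and $\rho_2|_P$ have no nontrivial irreducible constituent in common. But $\rho_1|_P$ does have a nontrivial constituent, because $p$ divides $m$.
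\end{proof}

From now on we number the pair so that $\chi(\Delta_1^{(2)})>0$. By \eqref{eq:RH} and \eqref{eq:poly},
\begin{equation}\label{eq:self}
\Sigma\bigl(m\,o_H(\Delta_1)-o_H(\Delta_1\times\Delta_1)\bigr)=m-1-\chi(\Delta_1^{(2)})\leq m-2 .
\end{equation}
Again all terms are nonnegative. In a partition, $e^k$ denotes $k$ parts equal to $e$.

\begin{lem}\label{lem:part}
Let $(e_1,\dots,e_r)$ be a partition of $m$ whose parts have greatest common divisor $1$ and are not all $1$. Suppose that $c:=\sum_{i,j}(e_j-\gcd(e_i,e_j))\leq m-2$. Then the partition has one of the following types.
\begin{itemize}
\item[(I)] $(1,e^k)$ with $e\geq2$.
\item[(II)] $(a,b)$ with $a,b\geq2$.
\item[(III)] $(2,e^k)$ with $e\geq1$ odd and $k\geq2$.
\item[(IV)] $(1,1,2^k)$ with $k\geq2$.
\end{itemize}
In all cases $c\geq(m-1)/2$, and in types {\rm(II)--(IV)} we have $c=m-2$.
\end{lem}

\begin{proof}
The last sentence is a direct calculation. For the rest we may assume that $r\geq3$. Call $\sum_i(e_j-\gcd(e_i,e_j))-e_j$ the \emph{excess} of the part $e_j$. The excesses add up to $c-m\leq-2$. By Lemma~\ref{lem:one}, each is at least $-1$, with equality exactly when $e_j=1$ or $e_j$ divides all parts but one.

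Suppose that a part $e>1$ has excess $-1$. The partition then consists of one part $e_0$ coprime to $e$, some number $k\geq1$ of parts $e$, and possibly parts $ey$ with $y\geq2$. A part $ey$ has excess at least $ke(y-1)-\gcd(y,e_0)$. Now $\gcd(y,e_0)\leq y\leq e(y-1)$, and equality throughout would make both $e$ and $e_0$ even. So this excess is at least $(k-1)e(y-1)+1\geq2k-1$. It would follow that $c-m\geq(2k-1)-k-1\geq-1$. Hence there is no part $ey$. Then $k\geq2$ and $c-m=(k-1)(e_0-2)-2$, so $e_0\leq2$ and the type is (I) or (III).

Otherwise the only parts of negative excess are the parts $1$, and their number $u$ is at least $2$. Each of the $l\geq1$ other parts $E$ has excess at least $u(E-1)-E$. Therefore
\[
c-m\geq-2+(l-1)(u-2)+(u-1)\sum_E(E-2).
\]
So every $E$ equals $2$, and $l=1$ or $u=2$. The type is (III) or (IV).
\end{proof}

\begin{prop}\label{prop:ram}
The polynomial $g_1$ has at most one finite branch point. If it has one, the multiplicities above it are prime to $p$ and have one of the types {\rm(I)--(IV)}. In particular $p$ is odd in types {\rm(III)} and {\rm(IV)}.
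\end{prop}

\begin{proof}
For a finite branch point $v$, the term $H=I_0(v)$ of \eqref{eq:self} is at least the number $c$ attached to the roots of $g_1-v$. So Lemma~\ref{lem:part} applies, and two branch points would contribute at least $m-1$.

Since $p$ divides $m$, the multiplicities are prime to $p$, except possibly when $p=2$ and the type is (III) or (IV). In that case $I_1(v)$ acts nontrivially on $\Delta_1$ and fixes a point. It therefore makes a positive contribution to \eqref{eq:self}. This is impossible, as $I_0(v)$ already contributes at least $m-2$.
\end{proof}

We translate $t$ so that the branch point, if there is one, is $0$.

\section{The generalised Paley case: family (3)}\label{sec:paley}

Here we suppose that $g_1$ has type (I) or has no finite branch point. In the latter case put $e=1$. Let $W$ be the group of $e$th roots of unity, and let $\F_q=\F_p(W)$.

\begin{lem}
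After passing to an equivalent pair, $g_1=S_{q,e}$.
\end{lem}

\begin{proof}
We may write $g_1=XJ(X)^e$. Then $g_1'=J^{e-1}(J+eXJ')$, and the ramification of $g_1$ forces $J+eXJ'$ to be a nonzero constant. So $L(Z)=ZJ(Z^e)$ has nonzero constant derivative, and $g_1(Z^e)=L(Z)^e$.

The curve $L(z)=L(z')$ is smooth. Let $\C$ be the union of its components other than the diagonal, so that $z-z'$ has no zero on $\C$. By Lemma~\ref{lem:root}, $W$ acts freely on $\C$, and $\C/W$ is the curve attached to $\Delta_1^{(2)}$. Since $\chi(\Delta_1^{(2)})>0$, some component of $\C/W$ is $\Aone$. An unramified Galois cover of $\Aone$ of degree prime to $p$ is trivial, so $\C$ also has a component $\Aone$. On this component $z-z'$ is a nonzero constant $\gamma$. Hence $L(Z+\gamma)=L(Z)$.

The periods of $L$ form a $W$-invariant additive group, which therefore contains $\F_q\gamma$. Rescale $Z$ so that $\gamma=1$. Then $L=L_0(Z^q-Z)$, where $L_0(\zeta Z)=\zeta L_0(Z)$ for all $\zeta\in W$. Thus $L_0(Z)^e=g_0(Z^e)$ for a polynomial $g_0$, and $g_1=g_0\circ S_{q,e}$. As $g_1$ is indecomposable, $g_0$ is linear.
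\end{proof}

\begin{lem}
The pair $(S_{q,e},g_2)$ is equivalent to one in family {\rm(3)}.
\end{lem}

\begin{proof}
Put $k=(q-1)/e$. By \eqref{eq:cost}, $k\sum_j(e-\gcd(e,f_j))\leq ke-1$. So by Lemma~\ref{lem:one} we may translate $X$ to get $g_2=X^rJ(X)^e$ with $\gcd(r,e)=1$. (For $e=1$ this is trivial.) Put $M(Z)=Z^rJ(Z^e)$, and let $\C$ be the smooth curve $y^q-y=M(z)$. By Lemma~\ref{lem:root}, $\C$ is a connected cyclic cover of $\C/W\cong\Aone$, of degree prime to $p$ and with at most one finite branch point. Hence $\C\cong\Aone$. Choose a coordinate $w$ on $\C$ that vanishes at a point where $z=0$.

The automorphisms $y\mapsto y+\gamma$, for $\gamma\in\F_q$, form a $p$-group. So they act as translations $w\mapsto w+\iota(\gamma)$, where $\iota$ is additive and injective. Their ring of invariants is $K[z]$, so $z$ is a scalar multiple of the additive polynomial $\prod_\gamma(w-\iota(\gamma))$. Let $Q$ be the polynomial of degree less than $q$ with $Q(\iota(\gamma))=\gamma$ for all $\gamma$; it is additive. Both $y-Q(w)$ and $Q(w)^q-Q(w)$ are invariant. Write them as $A(z)$ and $M_0(z)$. Then $M_0$ is additive, $\deg M_0=\deg Q<q$, and
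\[
M=A^q-A+M_0 .
\]

Since $q\equiv1\pmod e$, this identity remains true if we delete from $A$ and $M_0$ all terms whose exponents are not congruent to $r$ modulo $e$. The powers of $p$ less than $q$ are distinct modulo $e$, so afterwards $M_0=cZ^{p^i}$. Here $c\neq0$ because $\C$ is connected, and so $p^i\equiv r\pmod e$. Rescaling $Z$ makes $c=1$.
\end{proof}

\section{The Hamming case: family (4)}\label{sec:hamming}

It remains to consider types (II)--(IV). The first lemma does not require $g_2$ to be indecomposable, and we use it in that generality in Section~\ref{sec:ext}.

\begin{lem}\label{lem:ab}
Let $(g_1,g_2)$ be a Ritt pair of separable polynomials whose degrees $m,n$ are divisible by $p$. Suppose that $g_1=X^a(X-1)^b$ with $a,b\geq2$ coprime, and that the multiplicities $f_1,\dots,f_s$ of the roots of $g_2$ have greatest common divisor $1$. Then $n=m$, and the pair is equivalent to one in family {\rm(4)}.
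\end{lem}

\begin{proof}
By Lemma~\ref{lem:one}, $c_1\geq(a-1)+(b-1)=m-2$, so equality holds by \eqref{eq:cost}. Thus $a$ divides all but one of the $f_j$, and so does $b$. Also
\[
c_2=2n-(ms-c_1)=2n-m(s-1)-2,
\]
so \eqref{eq:cost} gives $n\leq m(s-1)$.

Note that $ab>m$. If the same $f_j$ were exceptional for $a$ and for $b$, then $n>ab(s-1)$, a contradiction. So $n\geq a+b+ab(s-2)$. This forces $s=2$ and $\{f_1,f_2\}=\{a,b\}$. Hence we may take $g_2=cg_1$, where $c\neq1$ by irreducibility. Finally $m=n$ is a power of $p$ by Lemma~\ref{lem:gcd}.
\end{proof}

Let $\omega$ and $\varepsilon$ be the numbers of odd and even $f_j$, so that $\omega\geq1$.

\begin{lem}
Type {\rm(IV)} does not occur.
\end{lem}

\begin{proof}
Here $p$ is odd and $m=2k+2$, so $n$ is odd by Lemma~\ref{lem:gcd}. As $c_1=k\omega\leq2k$, we have $\omega=1$. Then $s\leq(n+1)/2$, and $c_2\geq2(n-s)\geq n-1$. This contradicts \eqref{eq:cost}.
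\end{proof}

For the rest of the section suppose that $g_1$ has type (III), so that $m=ke+2$ and $p$ is odd. The primitive group induced by $G$ on $\Delta_1$ contains an element of cycle type $(2,e^k)$, whose $e$th power is a transposition. So it is the symmetric group. The curve attached to $\Delta_1^{(2)}$ is therefore connected, and hence is $\Aone$. It has one place at infinity, which means that $I$ is $2$-transitive on $\Delta_1$. Also $\deg g_1'=m-k-1$, so by \eqref{eq:poly}
\begin{equation}\label{eq:k}
\Si\bigl(m-o_H(\Delta_1)\bigr)=k .
\end{equation}

\begin{lem}\label{lem:equal}
In type {\rm(III)} we have $n=m$ and $\deg h_1'=\deg h_2'=m-2$.
\end{lem}

\begin{proof}
We have $c_1=\omega+k\sum_j(e-\gcd(e,f_j))\leq ke$. By Lemma~\ref{lem:one}, it follows that $c_1=\omega+k(e-1)$ and $\omega\leq k$. Moreover, if $e>1$ then exactly one $f_j$ is not a multiple of $e$, and it is coprime to $e$. Put $D=\sum_j(f_j-\gcd(e,f_j))$. Then $D\geq\varepsilon$, since $e$ is odd, and $c_2=n-\omega-2\varepsilon+kD$. So \eqref{eq:cost} gives
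\begin{equation}\label{eq:D}
kD\leq\omega+2\varepsilon-2\leq k+2\varepsilon-2 .
\end{equation}

Suppose that $D=0$. Then $(f_j)=(1,e^{s-1})$ with $2\leq s=\omega\leq k$. By \eqref{eq:h} and \eqref{eq:cost},
\[
\Si\bigl(m\,o_H(\Delta_2)-o_H(\Delta)\bigr)\leq m-1-c_1=k-(s-1).
\]
Each $H=I_j(\infty)$ is normal in $I$, so it is transitive or trivial on $\Delta_1$. By \eqref{eq:k}, the transitive ones have total weight $k/(m-1)$ in $\Si$. For each of them $o_H(\Delta)\leq n$. So the left side above is at least
\[
\frac{k(m-n)}{m-1}=k-(s-1)\frac{ke}{ke+1}>k-(s-1),
\]
a contradiction.

Suppose that $D\geq2$. By \eqref{eq:D}, $k(D-1)\leq2(\varepsilon-1)\leq2(D-1)$, so $k=2$ and $\varepsilon=D$. Then every even $f_j$ equals $2$, and there are at least two of them. This forces $e=1$ and $m=4$, whereas $p$ is odd.

Hence $D=1$, and \eqref{eq:D} gives $\varepsilon=1$ and $\omega=k$. The even $f_j$ is $2$ and the odd ones divide $e$, so $(f_j)=(2,e^k)$. Thus $n=m$ and $c_1=c_2=m-2$, and the lemma follows from \eqref{eq:cost}.
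\end{proof}

\begin{lem}
Type {\rm(III)} does not occur.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:gcd} and \ref{lem:equal}, $m=n$ is a power of $p$. The chain rule gives $\deg g_2'=\deg g_1'$, so \eqref{eq:k} holds for $\Delta_2$ as well.

We claim that $I$ is also $2$-transitive on $\Delta_2$. Consider $(h_1(x+Z)-h_1(x))/Z$ as a polynomial of degree $m-1$ in $Z$. Its leading coefficient lies in $K$. For $1\leq i<m$, the coefficient of $Z^{i-1}$ has degree at most $m-1-i$ in $x$, with equality for $i=1$. So its Newton polygon over $K((1/x))$ is a single segment of slope $(m-2)/(m-1)$, and it is irreducible over that field. The stabiliser of $x$ in $I$ is therefore transitive on the other roots of $h_1(X)-h_1(x)$. These correspond to the points of $\Delta_2$ other than $h_2(x)$, and the claim follows.

Consequently the normal $p$-subgroup $P$ induces a regular elementary abelian group $T_i$ on $\Delta_i$. As $P$ is faithful and transitive on $\Delta$, we have
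\[
P=T_1\times T_2,\qquad I=P\rtimes W,
\]
where $W$ is cyclic and transitive on the nonidentity elements of each $T_i$. Let $j_0\geq1$ be the largest $j$ with $I_j(\infty)=P$, and put $R=I_{j_0+1}(\infty)$. The second sum in \eqref{eq:h} equals $1$, so
\[
(m-1)j_0/|W|\leq1 .
\]
If $R$ acted trivially on some $\Delta_i$, then \eqref{eq:k} would give $k=(m-1)j_0/|W|\leq1$. So the proper submodule $R$ projects onto both of the irreducible $W$-modules $T_i$. Hence $R\cong T_1\cong T_2\cong P/R$ as $W$-modules. In particular $W$ is faithful on $T_1$, so $|W|=m-1$ and $j_0=1$.

Let $j_1$ be the largest $j$ with $I_j(\infty)=R$. The next ramification group is trivial, so \eqref{eq:k} reads $k=1+(j_1-1)/m$. Thus $j_1\equiv k\pmod{m-1}$. By \cite[Chapter IV, Propositions 7 and 9]{Serre}, there is a faithful character $\theta:W\to K^*$ such that each $I_j(\infty)/I_{j+1}(\infty)$, for $j\geq1$, embeds in the additive group of $K$ with $W$ acting through $\theta^j$. Comparing eigenvalues on the isomorphic $\F_pW$-modules $P/R$ and $R$, we find that $j_1\equiv p^i\pmod{m-1}$ for some $p^i<m$. As $2\leq k\leq m-2$, it follows that $k=p^i>1$. But $k$ divides $m-2$, which is prime to $p$.
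\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

Now let $K$ be any field of characteristic $p$, and let $f$ satisfy the hypotheses of Theorem~\ref{thm:ext}. Then $f$ is separable, since it is indecomposable of composite degree. Let $\widehat G$ and $G$ be the Galois groups of $f(X)-t$ over $K(t)$ and $\Kb(t)$. By L\"uroth's theorem $\widehat G$ is primitive on the set of roots, while its transitive normal subgroup $G$ is not.

\begin{lem}\label{lem:prod}
As a $G$-set, the set of roots is a product $\Delta_1\times\dots\times\Delta_d$ of $d\geq2$ primitive $G$-sets of equal size.
\end{lem}

\begin{proof}
By the O'Nan--Scott Theorem \cite{LPS}, a primitive group of prime power degree is of affine, almost simple or product action type. In each case its socle is its unique minimal normal subgroup. So $G$ contains the socle of $\widehat G$.

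In the affine case $G=T\rtimes G_0$. By Clifford's theorem, $T$ is a direct sum of irreducible $G_0$-modules of equal dimension, and these give the $\Delta_i$.

Otherwise the socle is $T^l$ acting on a power $\Gamma^l$, where $l\geq1$ and $T$ is nonabelian simple. Guralnick \cite{Gur} proved that a transitive nonabelian simple group of prime power degree is primitive. As $T$ is also not regular on $\Gamma$, the block systems of $T^l$ are given by the projections to subsets of the coordinates. The orbits of $G$ on the coordinates have equal length, and we take $\Delta_i$ to be the product of the coordinates in the $i$th orbit.

In both cases $d\geq2$, because $G$ is imprimitive.
\end{proof}

\begin{lem}\label{lem:geom}
Up to linear polynomials over $\Kb$, either $f$ is subadditive with $p\nmid e$ and $L$ separable, or $f=F_{N,a,b}$ for some $N\in\Kb[X]$.
\end{lem}

\begin{proof}
By L\"uroth's theorem, each $\Delta_i$ is the set of roots of $g_i(X)-t$ for an indecomposable polynomial $g_i\in\Kb[X]$. Likewise $\Delta_1\times\Delta_2$ corresponds to a polynomial $g_{12}$. Since $G$ is transitive on the whole product, $(g_i,g_j)$ is a Ritt pair for $i\neq j$. The degrees are equal, so the pair lies in family (3) or (4) of Theorem~\ref{thm:main}.

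In family (3), equality of the degrees forces $\deg A=1$, and hence $p^i=1$. So both polynomials are subadditive up to linear changes, with the same $e$. They have no finite branch point if $e=1$, and have type (I) over the same point if $e>1$. In family (4) both have type (II) over the same point. It follows that all the pairs $(g_i,g_j)$ lie in the same family.

Suppose that this is family (3). After linear changes, $g_i(X^e)=L_i(X)^e$ for all $i$, with $L_i$ additive and separable. The curve $L_1(z_1)=\dots=L_d(z_d)$ is a smooth subgroup of $\mathbb{G}_a^d$, and it is connected by Lemma~\ref{lem:root}. So it is isomorphic to $\mathbb{G}_a$, say with coordinate $w$. The common value of the $L_i(z_i)$ is a separable additive polynomial $L(w)$. Each $e$th root of unity $\zeta$ acts as a group automorphism multiplying $L(w)$ by $\zeta$, so it acts by $w\mapsto\zeta w$. The quotient curve thus has coordinate $w^e$, and $t=L(w)^e$. Hence $f$ is subadditive up to linear changes.

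Suppose instead that it is family (4). By Subsection~\ref{sub:suff}, we may take $g_{12}=F_{N,a,b}$. Note that $p\nmid ab$. In terms of $\sigma=(X-r_1)/(X-r_2)$, the roots of $U$ are given by $\sigma^a=r_1/r_2$ and those of $V$ by $\sigma^b=r_2/r_1$. A common root would have $\sigma^q=1$, so $\sigma=1$, which is impossible. Thus $NUV$ is squarefree, and the roots of $g_{12}$ have multiplicities $ab$, $a$ and $b$. If $d\geq3$, then Lemma~\ref{lem:ab} applies to the Ritt pair $(g_3,g_{12})$ and gives $q=q^2$. So $d=2$, and $f$ is $g_{12}$ up to linear changes.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:ext}.}
We first descend Lemma~\ref{lem:geom} to $K$. In the subadditive case with $e=1$, the polynomial $f-f(0)$ is additive. In every other case $f$ has exactly one finite branch point $\gamma$, and the roots of $f-\gamma$ have multiplicities prime to $p$. So the nonconstant polynomial $f'$ divides $f-\gamma$. Thus $\gamma$ is the remainder of $f$ modulo $f'$, and it lies in $K$. We may assume that $\gamma=0$ and that $f$ is monic.

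The roots of $f$ are separable over $K$, as their multiplicities are prime to $p$. So for each $\mu$, the monic squarefree polynomial whose roots are those of multiplicity $\mu$ lies in $K[X]$. In the subadditive case the unique simple root therefore lies in $K$. Translating it to $0$ gives $f=XJ(X)^e$ with $XJ(X^e)$ additive, as in (1).

In the remaining case $f=F_{N,a,b}(X-r_0)$ for some $r_0\in\Kb$, because the family \eqref{eq:F} is stable under rescaling $X$. Both $N(X-r_0)$ and $U(X-r_0)$ lie in $K[X]$. The coefficient of $X^{a-1}$ in $U$ is zero, so $ar_0\in K$. Hence we may take $r_0=0$ and $N\in K[X]$. If $N$ were reducible over $K$, then \eqref{eq:two} would decompose $f$ over $K$. So (2) holds.

Conversely, let $f=F_{N,a,b}$ be as in (2). It decomposes over $\Kb$ by \eqref{eq:two}. The polynomial $X^a(X-1)^b$ is indecomposable over $\Kb$, because it has a term of degree $q-1$, and no composition of two polynomials of degrees divisible by $p$ has such a term. Its monodromy group is thus primitive, and it contains a cycle of length $\min(a,b)<q/2$. By Marggraf's theorem \cite[13.5]{Wie}, such a group contains $A_q$.

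So $G\leq S_q\times S_q$ is transitive on $\Delta_1\times\Delta_2$, and both of its projections contain $A_q$. Since $q\geq5$ and $q\neq6$, a diagonal subgroup of this kind is intransitive. By Goursat's lemma, $G\geq A_q\times A_q$. Hence $G$ has just two nontrivial block systems, and up to linear polynomials the only proper right components of $f$ are the $h_1$ and $h_2$ of \eqref{eq:two}. If $f$ decomposed over $K$, then one of the monic polynomials $h_i-h_i(0)$ would lie in $K[X]$. But its coefficient of $X^{q-1}$ is $-br_i\notin K$. \hfill\qedsymbol

\end{document}
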